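\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{hyperref}

\begin{document}

\title{Optimal Trapped Interferometers in a Drifting Harmonic Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A trapped Kapitza-Dirac interferometer cannot tell an acceleration from a displacement of its trap. We show theoretically that modulating the trap frequency between $\omega_-$ and $\omega_+$ removes this limitation, and we determine the best resolution that can then be reached. For $N$ independent atoms of mass $M$, a cloud of rms size at most $\sigma$ and an interrogation time $T$, it is asymptotically $\hbar/(2M\sigma T\sqrt N)$ times $(\omega_+^2+\omega_-^2)/(\omega_+^2-\omega_-^2)$. The bound holds for all lattice pulses and all measurements, and an explicit sequence approaches it. We also find the optimal modulation when only two pulses are used, and sequences that cancel, to first order, a polynomial trap drift of any degree during the shot. For the parameters of an existing $^{39}$K experiment, the harmonic model predicts $4\times10^{-5}g$ per shot with two pulses. This is five times better than the measured resolution and holds for arbitrarily large drifts between shots.
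\end{abstract}

\maketitle

Trapped atom interferometers measure forces in a small volume and over times that are not limited by free fall. Recent realizations hold the atoms in vertical lattices \cite{Xu,Hough}, steer them with optimally shaken lattices \cite{Ombredane}, or split them in arrays of double wells \cite{Petrucciani}. A common difficulty is that the trap exerts a force of its own, which fluctuates. A gradiometer rejects the common part of this force \cite{Petrucciani}, but it rejects a uniform acceleration as well.

The difficulty is particularly clear in the multimode interferometer proposed by Li, He and Smerzi \cite{Li}, where two Kapitza-Dirac (KD) pulses are separated by half an oscillation in a harmonic trap. Masi \textit{et al.} realized it with a non-interacting condensate and resolved $2\times10^{-4}g$ \cite{Masi}. They attributed the large gap to the Cram\'er-Rao bound to the pointing drift of the trap between shots. Theoretical extensions have treated interactions, other initial states and a third pulse \cite{HeNiu,HeLi,Three}. Waiting a full oscillation cancels the drift \cite{Burke,Kafle,Masi}, and with it the signal.

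It is known that a change of stiffness reveals a static force, because it moves the equilibrium point. This is the basis of release and quench measurements with levitated particles \cite{Hebestreit,Kamba} and of proposed loop protocols \cite{Weiss}. To our knowledge, the best resolution compatible with an unknown trap center has not been determined.

Here we determine it. We first derive a bound valid for every pulse sequence, which shows in particular that no sequence can overcome the drift at fixed trap frequency. We then give a two-pulse multimode interferometer that rejects the drift of both trap and lattice, and extend it to drifts during the shot. Finally, we find the optimal modulation for two pulses and construct a sequence that reaches the general bound. In a drifting trap, at equal size and for long interrogation times, this sequence outperforms every two-pulse or lattice-free protocol that uses the same range of frequencies.

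\section{Theoretical analysis}

We consider $N$ independent atoms, each governed by
\begin{align}
H={}&\frac{p^2}{2M}+\frac M2u(t)(x-x_0)^2-Max\nonumber\\
&+V(t)\sin[k(x-x_L)+\theta(t)].
\label{eq:H}
\end{align}
The acceleration $a$ is always present. The controls are $V$, $\theta$ and the stiffness $u$, with $0<\omega_-^2\le u\le\omega_+^2$. We define
\begin{equation}
r=\frac{\omega_-}{\omega_+},\quad
\bar u=\frac{\omega_+^2+\omega_-^2}{2},\quad
\mu=\frac{1-r^2}{1+r^2}.
\end{equation}
The trap center $x_0$ and the lattice position $x_L$ are independent random variables, drawn anew in each shot. Except in Sec.~\ref{sec:cal}, they are constant during a shot.

The atoms start in the ground state or a thermal state of the trap, at a frequency $\omega_0$ in the allowed range. This state is a Gaussian centered at $x_0+a/\omega_0^2$, with rms widths $\sigma_0$ and $\sigma_p=M\omega_0\sigma_0$. After a time $T$ an observable $O$ of the atoms is measured. We call $\sigma$ the largest rms size of the cloud during the sequence, over all $x_0$ and $x_L$. The single-shot resolution $\delta a$ and the efficiency $\eta$ are defined by
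\begin{equation}
\delta a=\frac{\Delta O}{|\partial_a\langle O\rangle|}
=\frac1\eta\,\frac{\hbar}{2M\sigma T\sqrt N},
\label{eq:eta}
\end{equation}
where the mean and the variance include the drift.

If $x_0$ is Gaussian with standard deviation $s$, every choice of controls and of $O$ satisfies
\begin{equation}
\frac1{\delta a^2}\le
N\left[\frac{2M\mu}{\hbar}\Big(\sigma T+\frac{\sigma_0}{\omega_0}\Big)\right]^2
+\frac1{\bar u^2s^2}.
\label{eq:bound}
\end{equation}
To prove this we share the parameter between the atoms and the noise, as is done for phase diffusion \cite{Escher}. Suppose that the observer is also told the value of $\tilde x=x_0+a/\bar u$, which can only increase the Fisher information. The Gaussian variable $\tilde x$ carries information $1/(\bar us)^2$. To this we must add the mean information in the atoms at fixed $\tilde x$ and $x_L$.

At fixed $\tilde x$ we have $\partial_aH=-M(1-u/\bar u)x$ up to a scalar, and the center of the initial state moves by $(1-\omega_0^2/\bar u)/\omega_0^2$ per unit $a$. A change of $a$ is therefore generated by \cite{Pang}
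\begin{equation}
\hbar G=\Big(1-\frac{\omega_0^2}{\bar u}\Big)\frac{p}{\omega_0^2}
-M\!\int_0^T\!\Big(1-\frac{u}{\bar u}\Big)x_H(t)\,dt,
\label{eq:G}
\end{equation}
where $x_H$ is the Heisenberg position. The information in the atoms is at most $4N(\Delta G)^2$ \cite{Braunstein}. Standard deviations obey the triangle inequality and $|1-u/\bar u|\le\mu$, so $\hbar\Delta G\le M\mu(\sigma_0/\omega_0+\sigma T)$. The Cram\'er-Rao inequality then gives Eq.~(\ref{eq:bound}).

For a fixed frequency $\omega$ we have $\mu=0$, hence $\delta a\ge\omega^2s$ for any pulses and any atom number. At $31.7$ Hz, a scatter of $50$ nm already gives a floor of $2\times10^{-4}g$. For a modulated trap and large $\sigma T$, the bound becomes
\begin{equation}
\eta\le\mu+o(1).
\label{eq:mu}
\end{equation}
We show in Sec.~\ref{sec:opt} that the constant $\mu$ cannot be lowered.

To construct interferometers we need the motion without the lattice. Let $C$ and $Y$ solve $\ddot y+uy=0$, with $C(0)=\dot Y(0)=1$ and $\dot C(0)=Y(0)=0$. The position operator evolves into
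\begin{equation}
X(t)=Cx+Y\frac pM+\int_0^t\mathcal G(t,t')\,[a+u(t')x_0]\,dt',
\label{eq:X}
\end{equation}
where $\mathcal G(t,t')=Y(t)C(t')-C(t)Y(t')$. We call a modulation \emph{closed} if $Y(T)=0$ and $\dot Y(T)=1$. The Wronskian then gives $C(T)=1$, so $\mathcal G(T,t')=-Y(t')$. Moreover $\int_0^TuY\,dt=\dot Y(0)-\dot Y(T)=0$. The trap center thus drops out:
\begin{equation}
X(T)=x-aS,\qquad S=\int_0^TY\,dt.
\label{eq:closed}
\end{equation}
The final momentum is $P(T)=p+M\dot C(T)x$ plus a scalar. The scale factor $S$ vanishes for constant $u$, but not in general.

\section{Two-pulse setup}
\label{sec:two}

The simplest closed modulation is half a period at $\omega_-$ followed by half a period at $\omega_+$. We call it the \emph{basic cycle}. Each half reflects the cloud about its equilibrium point $x_0+a/\omega_\mp^2$, and the two reflections combine into a translation that does not contain $x_0$. After $n$ cycles, $P(T)=p$ and
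\begin{equation}
S=nS_1,\qquad S_1=\frac2{\omega_-^2}-\frac2{\omega_+^2}.
\label{eq:S}
\end{equation}
Up to a sign and a scalar, the position during a soft half is $x\cos\alpha+(p/M\omega_-)\sin\alpha$, with $0\le\alpha\le\pi$. During a stiff half, $\sin\alpha$ is replaced by $r\sin\alpha$. For any $n$, the maximum size of the cloud is therefore the same as in a fixed trap of frequency $\omega_-$.

We now apply a KD pulse at each end of any closed modulation. In the Raman-Nath limit a pulse acts as $\exp[-i\,\mathrm{Im}(b\,e^{ik(x-x_L)})]$, with complex area $b=e^{i\theta}\int V dt/\hbar$. By Eq.~(\ref{eq:closed}) the two pulses commute in the interaction picture. They are equivalent to a single pulse at $t=0$,
\begin{equation}
e^{-iZ\sin[k(x-x_L)+\chi]},\qquad
Ze^{i\chi}=b_1+b_2e^{-ikaS}.
\label{eq:Z}
\end{equation}
The weight of diffraction order $m$ is $J_m^2(Z)$, where $J_m$ is the Bessel function. It depends on $a$ and is exactly independent of $x_0$ and $x_L$. To operate near $a=a_0$ we choose $b_1=\beta$ and $b_2=(-\beta+iB)e^{ika_0S}$, with $\beta,B>0$. At that point $Z=B$ and $\partial_aZ=\beta kS$.

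A finite cloud has overlapping orders, so the readout needs a separate check. Let $q=[P(T)-M\dot C(T)X(T)]/\hbar k$. An image taken after a further time $t$ at frequency $\omega_0$, with $\omega_0\cot\omega_0t=-\dot C(T)$, records $q$ up to a known scale and a common offset. For the basic cycle $t$ is a quarter period. We take as $O$ the unbiased sample variance of $q$, that is, the squared width of the image, which does not depend on the offset.

By Eq.~(\ref{eq:Z}), $q=p/\hbar k-Z\cos[k(x-x_L)+\chi]$ up to a scalar. The two terms have zero symmetrized covariance, because the initial density matrix is real in position space. Gaussian averaging gives, exactly,
\begin{equation}
\langle O\rangle_{x_0,x_L}=\nu+\frac{Z^2}{2}(1-\epsilon)(1-\epsilon\cos2\varphi),
\label{eq:O}
\end{equation}
where
\begin{equation}
\nu=(\sigma_p/\hbar k)^2,\qquad \epsilon=e^{-k^2\sigma_0^2},
\end{equation}
and $\varphi=k(x_0+a/\omega_0^2-x_L)+\chi$. Whatever its distribution, the drift adds at most $(\epsilon Z^2/2)^2$ to the variance of $O$.

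For the shot noise, note that the interference between orders $m$ and $m'$ has weight $\epsilon^{(m-m')^2/2}$, and that the terms with odd $m-m'$ sum to an odd function of $q$. Up to $O(\epsilon)$, the even central moments of $q$ are thus those of $m$ plus an independent Gaussian of variance $\nu$. Using $\sum m^2J_m^2=Z^2/2$ and $\sum m^4J_m^2=Z^2/2+3Z^4/8$, we find for large $N$
\begin{equation}
N(\Delta O)^2_{\rm shot}=\frac{Z^2}2+\frac{Z^4}8+2\nu Z^2+2\nu^2 .
\end{equation}
Since $\partial_Z\langle O\rangle\simeq Z$, the best bias is $B=2\sqrt\nu$. It gives
\begin{equation}
\delta a=\frac1{\beta k|S|}\sqrt{\frac{1+6\nu}{2N}+D},\qquad
0\le D\le\nu\epsilon^2,
\label{eq:res}
\end{equation}
up to relative corrections of order $\epsilon$ and $1/N$. The term $D$ is the contribution of the drift.

We evaluate Eq.~(\ref{eq:res}) with the parameters of Ref.~\cite{Masi}: $^{39}$K atoms, $N=5\times10^3$, $\beta=1.25$ and $2\pi/k=5.3\,\mu$m. For $\omega_-=\omega_0$ and $\omega_+$ we take the two trap frequencies used there, $2\pi\times31.7$ Hz and $2\pi\times40.5$ Hz. The ground state has $k^2\sigma_0^2=5.75$, so $\nu=0.043$ and $\epsilon=3.2\times10^{-3}$. One cycle lasts $28$ ms and has $S_1=1.95\times10^{-5}\,\mathrm s^2$. We obtain
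\begin{equation}
\delta a=4.0\times10^{-5}\,g/n .
\label{eq:number}
\end{equation}
Even a completely random offset between trap and lattice contributes less than $2.4\times10^{-6}g/n$, in quadrature. A single cycle improves on the measured resolution by a factor of five. Three cycles reach $\omega_-^2/(\beta k\sqrt{8N})=1.4\times10^{-5}g$, the single-shot Cram\'er-Rao bound of the half-period interferometer in a perfectly stable trap \cite{Li,Masi}.

\section{Calibration of the interferometer}
\label{sec:cal}

The two half periods of the basic cycle can be calibrated separately from the mean output momentum, as in Ref.~\cite{Masi}. Residual timing errors do not affect the width at first order. Indeed, a half period that is too long by $\delta t_j$ acts, up to a global phase, as a real reflection times $e^{-iH_j\delta t_j/\hbar}$, where $H_j$ is the trap Hamiltonian of that half. Complex conjugation preserves the initial state and reverses $p$, all the $\delta t_j$ and both pulse areas. Reversing the areas is the same as shifting the lattice by half a period. If this shift is applied in half of the shots, $\langle O\rangle$ is exactly even in the set of timing errors.

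We next let $x_0$ and $x_L$ move during the shot. Apply pulses at times $t_j$ at which the modulation is closed, with real areas $\beta_j$ of zero sum, and add the bias $iB$ to the last one. The pulses still commute, and Eq.~(\ref{eq:X}) gives $Ze^{i\chi}=\sum_jb_je^{-i\Phi_j}$ with
\begin{equation}
\frac{\Phi_j}k=x_L(t_j)-x_L(0)+\int_0^{t_j}Y[a+ux_0(t)]\,dt .
\end{equation}
Constant offsets cancel exactly. To first order in the $\Phi_j$,
\begin{equation}
\frac{Z-B}{k}=\int_0^T\Gamma Y[a+ux_0(t)]\,dt-\sum_j\beta_jx_L(t_j),
\label{eq:lin}
\end{equation}
where $\Gamma(t)=\sum_{t_j<t}\beta_j$.

For any degree $d\ge1$, the areas can be chosen so that every polynomial $x_0(t)$ of degree at most $d$ drops out of Eq.~(\ref{eq:lin}). We alternate the basic cycle, of duration $\tau=\pi/\omega_-+\pi/\omega_+$, with the reversed cycle, which starts with the stiff half and has scale factor $-S_1$. In the $l$th pair of cycles we set $\Gamma=f_l$ during the first and $\Gamma=-\tilde f_l$ during the second. Write $f(z)=\sum_lf_lz^l$, and likewise $\tilde f(z)$. The response to $x_0=e^{\zeta t}$ is
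\begin{equation}
f(z)h_1(\zeta)-\tilde f(z)h_2(\zeta),\qquad z=e^{2\tau\zeta},
\label{eq:filter}
\end{equation}
where $h_i=\int_{(i-1)\tau}^{i\tau}uYe^{\zeta t}dt$. Using $uY=-\ddot Y$ and integrating by parts, we find $h_i=-\tau\zeta+O(\zeta^2)$. Hence $h_1/h_2$ is analytic in $z$ near $z=1$, where it equals one. Let $R(z)$ be its Taylor polynomial of degree $d-1$ at that point, and take
\begin{equation}
f=\beta(1+z+\dots+z^{n-1}),\qquad \tilde f=Rf .
\end{equation}
Expression (\ref{eq:filter}) is then $O(\zeta^{d+1})$. Its derivatives at $\zeta=0$ are the responses to powers of $t$, which proves the claim.

Since $R(1)=1$, the signal is $Z-B=2n\beta kaS_1$, the same as for $2n$ basic cycles. The cost is $2(d-1)$ additional cycles and modified, possibly larger, areas near the two ends. A linear drift of the lattice cancels too, because $\sum_j\beta_jt_j=-\tau[f(1)-\tilde f(1)]=0$. The smallest example, $d=n=1$, has three pulses with areas $\beta$, $-2\beta$ and $\beta+iB$. For $d\ge2$ an acceleration of the lattice remains visible, as the equivalence principle requires.

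\section{Optimal measurement of the force}
\label{sec:opt}

We first optimize over sequences in which the lattice acts only through short pulses at $t=0$ and $t=T$, or not at all. Call a \emph{swing} the part of a solution of $\ddot y+uy=0$ between two consecutive turning points. Let $c_*(r)$ be the largest time average of $y$ over a swing whose maximum is one. For any modulation and any measurement, these sequences obey
\begin{equation}
\eta\le c_*(r)+\frac{2\pi+1}{\omega_-T},
\label{eq:twobound}
\end{equation}
even when $x_0$ and $x_L$ are known.

To see this, note that at fixed $x_0$ the generator is $\hbar G=p/\omega_0^2-MQ$, with $Q=\int_0^Tx_H\,dt$. Define $y(t)=\mathrm{Cov}(x_H(t),Q)/\Delta Q$, using the symmetrized covariance. This function solves $\ddot y+uy=0$ and satisfies $|y|\le\sigma$ and $\int_0^T y\,dt=\Delta Q$. By Sturm comparison a swing lasts at most $\pi/\omega_-$. The complete swings contribute at most $c_*\sigma T$ to the integral, and the two incomplete ones at most $2\pi\sigma/\omega_-$. Together with $\sigma_0/\omega_0\le\sigma/\omega_-$, this gives Eq.~(\ref{eq:twobound}).

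The interferometer of Sec.~\ref{sec:two} reaches $c_*$ in the presence of drift. Reflecting the optimal swing in time about its turning points gives a periodic solution, and starting at an upward zero gives a closed modulation. The minimum of this swing is not below $-1$, as we shall see, so $S=c_*T\max|Y|$. For $k\to\infty$ we have $\nu,\epsilon\to0$ and $\sigma\simeq\beta\hbar k\max|Y|/(\sqrt2M)$. Equation~(\ref{eq:res}) then gives $\eta\to c_*$.

We now find the optimal swing for $r<1$, in units where $\omega_+=1$. Consider $I=\int(y-c)\,dt$ for a swing descending from $y=1$. Its maximum vanishes at $c=c_*\in(0,1)$. Let $v_0$ be the speed at $y=0$; since $u\le1$, we have $v_0\le1$. The negative part of the swing lasts at least $\pi/2$ and has $\int|y|\,dt\ge\int u|y|\,dt=v_0$. Both are equalities for $u=1$, which is therefore optimal there and gives the minimum $-v_0$. On the positive part we regard $u$ as a function of $y$ and set $w(y)=\dot y^2=2\int_y^1u(\xi)\xi\,d\xi$. Then
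\begin{equation}
I=\int_0^1\frac{y-c}{\sqrt{w(y)}}\,dy-\sqrt{w(0)}-\frac{\pi c}2 .
\label{eq:I}
\end{equation}
The admissible $w$ form a compact set under uniform convergence and obey $w\ge r^2(1-y^2)$, so a maximizer exists. The first variation is $\delta I=\int_0^1\xi\,\Psi(\xi)\,\delta u(\xi)\,d\xi$, with
\begin{equation}
\Psi(\xi)=\int_0^\xi\frac{c-y}{w^{3/2}}\,dy-\frac1{v_0}.
\end{equation}
This function starts negative, increases strictly up to $\xi=c$, and then decreases strictly to $-\infty$. On the positive side the maximizer thus has $u=1$ on at most one interval $y_1<y<y_2$, and $u=r^2$ elsewhere.

The basic cycle has no such interval. Its swing has area $1/r-r$ and duration $(\pi/2)(1/r+1)$, so its average is $c_0=2(1-r)/\pi$. We claim that
\begin{equation}
c_*=\frac2\pi(1-r)\quad\Longleftrightarrow\quad
1-\sqrt{1-c_0^2}\le r^2,
\label{eq:thr}
\end{equation}
which means $\omega_+/\omega_-\le3.165\ldots$ For the basic cycle and $c=c_0$, direct integration gives $r^3\Psi(c)=1-\sqrt{1-c^2}-r^2$. If this is positive, the cycle can be improved. Otherwise, observe that every admissible $w$ obeys $r^2(1-y^2)\le w\le v_0^2-r^2y^2$, with $v_0\ge r$. In Eq.~(\ref{eq:I}) we use the lower bound for $y>c$ and the upper bound for $y<c$. This gives $I\le\Lambda(r)-\Lambda(v_0)$, where
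\begin{equation}
\Lambda(v)=v+\int_0^c\frac{(c-y)\,dy}{\sqrt{v^2-r^2y^2}} .
\end{equation}
The derivative $\Lambda'$ is increasing and $\Lambda'(r)=-r\Psi(c)\ge0$. Hence $I\le0$, which proves Eq.~(\ref{eq:thr}).

For deeper modulation the stiff interval is present. The speeds at $y_2$, $y_1$ and $0$ obey $v_2^2=r^2(1-y_2^2)$, $v_1^2=v_2^2+y_2^2-y_1^2$ and $v_0^2=v_1^2+r^2y_1^2$. Adding the four harmonic arcs, we find
\begin{align}
c_*={}&\max_{0<y_1\le y_2<1}\frac{(r^{-2}-1)(v_0-v_1+v_2)}{t_s},\\
t_s={}&\frac1r\Big(\arccos y_2+\arctan\frac{ry_1}{v_1}\Big)\nonumber\\
&+\arctan\frac{v_1}{y_1}-\arctan\frac{v_2}{y_2}+\frac\pi2 .\nonumber
\end{align}
A simple lower bound follows from keeping the trap soft for a time $\alpha/r$, with $\alpha\le\pi/2$, and stiff afterwards. The area is $(1/r-r)\sin\alpha$ and the duration is at most $\alpha/r+\pi$, so
\begin{equation}
c_*\ge\frac{(1-r^2)\sin\alpha}{\alpha+\pi r}.
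\end{equation}
The choice $\alpha=r^{1/3}$ shows that $c_*\to1$ as $r\to0$. The choice $\alpha=0.85$ shows that $c_*>2/\pi$ for $r\le0.1$. For comparison, the half-period interferometer at its drift-free Cram\'er-Rao bound has $\eta=2/\pi$.

Two pulses never reach the general bound at long times. On the optimal swing $\int uy\,dt=0$, so $\int y\,dt=\int(1-u/\bar u)y\,dt\le\mu\int|y|\,dt$, and therefore $c_*<\mu$. The same inequality shows what is needed. Each path should stay at its maximum distance, on one side while the trap is soft and on the other while it is stiff. This can be done by bouncing the atoms with Bragg pulses, a technique used to suspend them against gravity \cite{Hughes}.

We use two mirror-image arms $\pm y(t)$ and describe the first. Let $v_R=\hbar k/M$, let $L$ and $n_b$ be positive integers, and put $A=Lv_R/\omega_+$.

\textit{(i)} The arm is launched with velocity $Lv_R$ in the stiff trap. It slows to $v_R/2$ at $y_b=A\sqrt{1-1/(4L^2)}$.

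\textit{(ii)} The trap is made soft. Whenever the arm returns to $y_b$, a Bragg pulse turns its velocity from $-v_R/2$ to $v_R/2$. This is done $n_b$ times.

\textit{(iii)} At the next return the trap is made stiff. The arm crosses over and is bounced $n_b$ times at $-y_b$.

\textit{(iv)} The arm reaches the center with velocity $Lv_R$, and the splitting is undone.

Along this path, ending at rest, the kicks $m_j\hbar k$ have $\sum_j m_j=L+n_b-n_b-L=0$. In the interaction picture the two arms are multiplied by $\exp[\pm ik\sum_jm_j(X(t_j)-x_L)]$ and by a commutator phase. The latter is quadratic in the $m_j$ and hence common to both. Since the path closes, $\sum m_jC(t_j)=\sum m_jY(t_j)=0$ and $y(t)=v_R\sum_{t_j>t}m_j\mathcal G(t_j,t)$. By Eq.~(\ref{eq:X}) the phases reduce to $\pm(Ma/\hbar)\int y\,dt$, with no dependence on $x_0$ or $x_L$. The fraction of atoms at rest is the squared cosine of this phase, which gives
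\begin{equation}
\delta a=\frac{\hbar}{2M\sqrt N\int y\,dt}.
\end{equation}
One bounce has area $v_R/\omega_\pm^2$ in modulus and lasts $(2/\omega_\pm)\arctan[v_R/(2\omega_\pm y_b)]$. For large $L$ this duration approaches $v_R/(\omega_\pm^2A)$, and $\max|y|/A\to1$. Letting $n_b\to\infty$ and then $L\to\infty$, we obtain
\begin{equation}
\frac{\int y\,dt}{T\max|y|}\to
\frac{\omega_-^{-2}-\omega_+^{-2}}{\omega_-^{-2}+\omega_+^{-2}}=\mu .
\label{eq:sat}
\end{equation}

It remains to check that, at fixed $L$ and $n_b$, the Hamiltonian (\ref{eq:H}) can produce these ideal operations. We write the lattice as $V(t)\cos k(x-x_L)$ and insert pulses of duration $K/\omega_R$ between the harmonic segments, with $\omega_R=\hbar k^2/2M$. Consider first plane waves without a trap. On the ladder of half-integer momenta, a constant $V$ is resonant only for the pair $\pm\hbar k/2$. On the integer ladder, the even combinations of $\pm j\hbar k$ are separated by the distinct gaps $(2j+1)\hbar\omega_R$. Thus $L$ pulses modulated at these frequencies take $j=0$ to $j=L$. The reversed train undoes this, while odd combinations never reach $j=0$. With $\pi$-pulse areas these operations become exact in the rotating-wave limit $K\to\infty$, and by parity they treat both arms alike.

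Now restore the trap and the wave packets, and let $k\to\infty$ at fixed $K$ and $ka$. The durations of the harmonic segments and the packet widths do not change, whereas $A\propto k$ and each pulse lasts $O(k^{-2})$. The Doppler detuning and the variation of the trap potential across a packet are $O(k)$, and the potential difference between the arms is $O(1)$. By Duhamel's formula they change the state by $O(1/k)$ in norm per pulse. Taking $k\to\infty$ and then $K\to\infty$, the state approaches the ideal one uniformly in $x_0$, $x_L$ and bounded $ka$.

The size converges as well, $\sigma/\max|y|\to1$. Indeed, $e^{\pm ikx}$ shifts $p$ by only $\hbar k$, so Gronwall's inequality bounds the fourth moments of $(x-x_0)/A$ and $p/\hbar k$ in terms of $L$, $T$ and the total pulse area, independently of $k$ and $K$. Finally, the mean and variance of the measured fraction converge uniformly. By the mean value theorem there are working points near mid-fringe where its slope converges too. Equation~(\ref{eq:sat}) therefore gives sequences with $\eta$ arbitrarily close to $\mu$, for any distribution of the drift, and Eq.~(\ref{eq:mu}) is sharp.

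\section{Conclusions}

We have determined the asymptotic resolution limit of an interferometer with independent atoms in a harmonic trap whose center drifts between shots:
\begin{equation}
\delta a\simeq\frac{\hbar}{2M\sigma T\sqrt N}\,
\frac{\omega_+^2+\omega_-^2}{\omega_+^2-\omega_-^2}.
\end{equation}
At fixed cloud size it keeps improving with the interrogation time, whereas any sequence at fixed frequency stops at $\omega^2s$. With two KD pulses the last factor is replaced by $1/c_*$, and alternating half periods is optimal up to a frequency ratio of $3.165$. For the frequencies of Ref.~\cite{Masi}, $c_*=0.14$ and $\mu=0.24$.

These results concern the model (\ref{eq:H}), and Eq.~(\ref{eq:number}) is a prediction that omits detection noise, fast vibrations and the finite duration of the KD pulses. Two further effects will matter in an experiment. First, the modulation must scale the whole potential without moving its center. An unmodulated part $u_s$ of the stiffness, centered at $x_s$, adds $u_s(x_s-x_0)$ to $a$. Second, a Gaussian beam of waist $W$ gives order $m$ an anharmonic phase of about $(3\pi/8)(\omega_R/\omega)(v_R/\omega W)^2m^4$ per half period, or $0.06\,m^4$ for $W=100\,\mu$m at $31.7$ Hz. By this estimate one basic cycle is less affected than the full-period sequence already operated in Ref.~\cite{Masi}, and it is the natural first test. Many cycles will require a wider beam or a magnetic trap.

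\end{document}
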